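\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{theorem}[corollary]{Theorem}

\numberwithin{equation}{section}

\title{\bf Nodal solutions of the scalar field equation at all minimax levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the cubic scalar field equation in two and three dimensions has sign-changing eigenfunctions at, or arbitrarily close to, every higher minimax level when the potential approaches its limit from below and the depth of the well varies slowly. No symmetry, monotonicity, smoothness, or smallness is assumed. If the potential is of the form $V^\infty - a\, |x|^{-m} + O(|x|^{-m-\sigma})$ with $a, m, \sigma > 0$, then every one of these levels is attained. The proof uses a quantitative Sard theorem for multibump configurations in place of the Palais-Smale condition.
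\end{abstract}

\section{Introduction}

This paper is concerned with the eigenvalue problem
\begin{equation} \label{eq}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N)
\end{equation}
in dimension $N \ge 2$. The exponent $p$ lies between $2$ and the critical Sobolev exponent $2^\ast$, and the potential $V \in L^\infty(\R^N)$ is always assumed to satisfy
\begin{equation} \label{V}
V \ge 0, \qquad \lim_{|x| \to \infty} V(x) = V^\infty > 0.
\end{equation}
We put $W = V^\infty - V$ and
\[
I(u) = \int_{\R^N} |u|^p, \quad J(u) = \int_{\R^N} |\nabla u|^2 + V(x)\, u^2, \quad \M = \set{u \in H^1(\R^N) : I(u) = 1}.
\]
A function $u \in \M$ solves \eqref{eq} exactly when it is a critical point of $J|_\M$ and $\lambda = J(u)$. The minimax levels of the problem are
\[
\lambda_k := \inf_{A \in \F_k}\, \max_{u \in A}\, J(u), \quad k \ge 1,
\]
where $\F_k$ consists of the compact symmetric subsets of $\M$ whose cohomological index (see Fadell and Rabinowitz \cite{FR}) is at least $k$. On a bounded domain all of these levels are eigenvalues. On $\R^N$, a Palais-Smale sequence can lose any solution of the autonomous problem at infinity, and little is known about the energies of the sign-changing ones.

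For this reason, results that assume only a pointwise bound on $W$ are confined to low energies. The level $\lambda_1$ is attained if $W \ge 0$ (see Lions \cite{Li}). When $W$ is bounded from below by a slowly decaying exponential, Clapp and Weth \cite{CW} found $N/2 + 1$ pairs of solutions, and Perera \cite{Pe} gave conditions for $N - 1$ pairs. Under such a bound and a smallness condition on $W$, Perera and Tintarev \cite{PT1,PT2} proved that $\lambda_2$ is attained at a nodal (sign-changing) solution. They asked in \cite{PT1} whether their existence result has an analog at the higher levels.

The known results on infinitely many nodal solutions restrict the shape of the potential. Cerami et al. \cite{CDS} obtained infinitely many solutions for $C^1$ potentials $V_0$ that increase in a cone of outward directions, in the sense that
\begin{equation} \label{cds}
|\nabla V_0| = O(\partial_r V_0), \qquad e^{a\, |x|}\, \partial_r V_0 \to \infty \quad \forall a > 0
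\end{equation}
as $|x| \to \infty$, where $\partial_r$ is the radial derivative. Cerami et al. \cite{CMP} treated potentials that sink in suitable large regions. Wei and Yan \cite{WY} constructed infinitely many positive solutions for radial potentials $V^\infty + a\, |x|^{-m} + O(|x|^{-m-\sigma})$ with $a, \sigma > 0$ and $m > 1$, and conjectured that the symmetry is unnecessary. They noted that their construction gives nodal solutions when the sign of $a$ is reversed. For progress on positive solutions without symmetry, see \cite{CPS,DWY,HLWW,MP}.

Our main result makes no assumption on the shape of $W$. It only limits the oscillation of $W$ on unit balls.

\begin{theorem} \label{Theorem 1.1}
Let $p \in (2,2^\ast)$ be an even integer and let $V \in L^\infty(\R^N)$ satisfy \eqref{V}. Assume that $W(x) > 0$ for large $|x|$ and that, for every $\theta > 0$,
\begin{equation} \label{W}
\sup_{|y - x| \le 1} |W(y) - W(x)| = O\left(\frac{W(x)}{|\log W(x)|^\theta}\right) \quad \text{as } |x| \to \infty.
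\end{equation}
Then, for each $k \ge 2$ and $\delta > 0$, equation \eqref{eq} has a nodal solution on $\M$ for some $\lambda \in [\lambda_k,\lambda_k + \delta]$. In particular, it has nodal solutions on $\M$ with arbitrarily large $\lambda$.
\end{theorem}

Condition \eqref{W} holds if $W = \varphi^{-m} + O(\varphi^{-m-\sigma})$, where $m, \sigma > 0$ and $\varphi$ is an arbitrary Lipschitz function that tends to infinity. The well may thus have ridges, spirals, and infinitely many local extrema, it may decay at different rates in different directions, and the remainder need only be measurable. When the leading term is monotone, the levels themselves are attained.

\begin{theorem} \label{Theorem 1.2}
Let $p \in (2,2^\ast)$, let $V \in L^\infty(\R^N)$ satisfy \eqref{V}, and let $V_0$ be a function that is $C^1$ for large $|x|$, tends to $V^\infty$, and satisfies \eqref{cds}. Assume that either
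\begin{enumerate}
\item[(i)] $V = V_0$ for large $|x|$, or
\item[(ii)] $p$ is an even integer and, with $W_0 = V^\infty - V_0$ and some $\sigma > 0$,
\[
|x|\, \partial_r V_0 = O(W_0), \qquad V - V_0 = O(W_0^{1 + \sigma}) \quad \text{as } |x| \to \infty.
\]
\end{enumerate}
Then equation \eqref{eq} has a nodal solution on $\M$ for $\lambda = \lambda_k$, for every $k \ge 2$.
\end{theorem}

In case (i) the multiplicity is due to \cite{CDS}, and what we add is a nodal solution at each level. Case (ii) gives the nodal counterpart of the conjecture of Wei and Yan for the cubic equation, for all rates of decay.

\begin{corollary}
Let $N = 2$ or $3$ and $p = 4$. If $V \in L^\infty(\R^N)$ satisfies \eqref{V} and
\[
V(x) = V^\infty - \frac{a(x/|x|)}{|x|^m} + O\left(\frac{1}{|x|^{m + \sigma}}\right) \quad \text{as } |x| \to \infty
\]
for some $m, \sigma > 0$ and some positive $a \in C^1(S^{N-1})$, then every $\lambda_k$ with $k \ge 2$ has a nodal eigenfunction on $\M$.
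\end{corollary}

The even subcritical exponents are $p = 4, 6, \dots$ for $N = 2$ and $p = 4$ for $N = 3$. We use evenness only to make the energy analytic, in Lemma \ref{sard}. We have not been able to prove Theorem \ref{Theorem 1.1} for other exponents, nor with \eqref{W} replaced by a pointwise lower bound on $W$.

The idea of the proof is to penalize the mass that $u$ carries where $W$ is small. If the penalty acts on a critical point, then the minimax level, corrected by a linear function of the threshold of the penalty, is an almost critical value of a fixed analytic functional. Such values fill a set of very small measure. The corrected level is strictly monotone in the threshold, so for most thresholds the penalty does not act. The solutions at infinity do not have to be classified, isolated, or nondegenerate.

The form of the penalty is taken from Byeon and Wang \cite{BW}, and differentiating a minimax level with respect to a parameter is Struwe's monotonicity trick \cite{St}. The estimate of almost critical values rests on the quantitative Sard theorem of Yomdin \cite{Yo}.

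After some preliminaries in Section \ref{S2}, we prove the two theorems in Sections \ref{S3} and \ref{S4}.

\section{Preliminaries} \label{S2}

In this section $p \in (2,2^\ast)$ is arbitrary. We write $|\cdot|_q$ for the $L^q$-norm and $u^\pm = \max \set{\pm u,0}$. Since $\sqrt{J}$ is an equivalent norm on $H^1(\R^N)$ (see \cite[Lemma 2.1]{PT2}), $\lambda_1 > 0$ and there is a $\beta \in (0,V^\infty]$ such that $J(u) \ge \beta\, |u|_2^2$ for all $u$.

For a symmetric set $A$ not containing $0$, let $w \in H^1(A/{\pm};\mathbb Z_2)$ be the class of the double cover $A \to A/{\pm}$. Then $\ind A \ge k$ means that $w^{k-1} \ne 0$. The index is subadditive and does not decrease under odd continuous maps, a compact set has a neighborhood with the same index, and $\ind S^{k-1} = k$ (see \cite{FR}).

\begin{lemma} \label{infty}
$\lambda_k \to \infty$ as $k \to \infty$.
\end{lemma}

\begin{proof}
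We show that $\set{u \in \M : J(u) \le a}$ has finite index for each $a$. Tile $\R^N$ by congruent cubes and let $\bar u$ be the function whose value on the $j$-th cube is the mean $u_j$ of $u$ there. If the cubes are small, then $|u - \bar u|_p \le 1/2$ on the sublevel set by the Sobolev-Poincar\'e inequality. So $2^{-p} \le |\bar u|_\infty^{p-2}\, a/\beta$. Hence there are $d > 0$ and $n$ such that the numbers $c_j = (|u_j| - d)^+ \sign u_j$ are not all zero and at most $n$ of them are nonzero. For distinct $t_j \in (0,1)$, the map $u \mapsto \big(\sum_j c_j\, t_j^l\big)_{0 \le l < n}$ into $\R^n$ is odd and continuous, and it does not vanish since Vandermonde matrices are invertible.
\end{proof}

From now on $k \ge 2$ is fixed. Let
\[
L = 2 \lambda_k + 6, \quad \rho = \left(\frac{\lambda_1}{2L}\right)^{1/(p-2)}, \quad D = \set{u \in \M : \min \set{|u^+|_p,|u^-|_p} < \rho},
\]
and note that $\rho^p \le 1/4$. The next lemma extends to all $k$ the duality established for $k = 2$ in \cite{PT2}. Its proof uses the nodal Nehari set of Cerami et al. \cite{CSS}, and also shows that our $\lambda_2$ is the level defined by odd loops in \cite{PT2}.

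\begin{lemma} \label{dual}
Every $A \in \F_k$ contains a point $u \notin D$ with $J(u) \ge \lambda_k$.
\end{lemma}

\begin{proof}
We may assume that $J \le L$ on $A \setminus D$. Since $I(v) \le |v|_p^{p-2} J(v)/\lambda_1$, the odd function
\[
h(u) = \frac{I(u^+)}{J(u^+)} - \frac{I(u^-)}{J(u^-)},
\]
in which $0/0$ is read as $0$, is continuous on $\M$. Let $F = \set{u \in A \setminus D : h(u) = 0}$. If $u \in A \setminus D$ and $|u^-|_p \le \rho$, then $h(u) \ge 3/(4L) - 1/(2L) > 0$. So the function that equals $\sign h$ outside $D$ and $\pm 1$ where $|u^\mp|_p \le \rho$ is well defined, odd, and continuous on $A \setminus F$. It follows that $\ind F \ge k - 1$.

The planes $\spn \set{u^+,u^-} = \spn \set{|u|,u}$ form a vector bundle over $F/{\pm}$, which is the sum of a trivial line bundle and the line bundle with class $w$. The cohomology of its projectivization is free over that of $F/{\pm}$ on $1$ and the tautological class $\xi$, with $\xi^2 = w\, \xi$. Hence $\xi^{k-1} = w^{k-2}\, \xi \ne 0$, and the points of $\M$ that lie in these planes form a set in $\F_k$. For $u \in F$ we have $J(u^\pm) = J(u)\, I(u^\pm)$, so Jensen's inequality gives
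\[
J(s u^+ + t u^-) = J(u) \left(s^2\, I(u^+) + t^2\, I(u^-)\right) \le J(u)\, |s u^+ + t u^-|_p^2.
\]
Therefore $\max_F J \ge \lambda_k$.
\end{proof}

The space $H = \set{u \in H^1(\R^N) : \int |x|\, u^2 < \infty}$ is compactly imbedded in $L^2(\R^N)$ and $L^p(\R^N)$. For $R \ge 1$, let $Z_R(x) = (|x| - 2R)^+$ and
\[
J_R(u) = J(u) + \int_{\R^N} Z_R\, u^2, \qquad \B_R = \set{u \in \M \cap H : J_R(u) \le L}.
\]
We will work with functionals of the form
\[
E(u) = J_R(u) + \Theta\left(\int_{\R^N} g_1\, u^2,\dots,\int_{\R^N} g_l\, u^2\right),
\]
where $g_j \in L^\infty(\R^N)$ and $\Theta$ has a locally Lipschitz gradient. The derivative of the last term is $v \mapsto 2 \int b_u\, u\, v$, where $b_u = \sum_j (\partial_j \Theta)\, g_j$. We call $E$ \emph{admissible} if $E \ge J_R/2 - 1$ on $\M \cap H$, and $|E(u) - J_R(u)| \le 1/2$ and $|b_u|_\infty \le \beta/4$ for $u \in \B_R$. Set
\[
c(E) = \inf_A\, \max_{u \in A \setminus D}\, E(u),
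\]
where $A$ runs over the sets in $\F_k$ that are compact in $H$.

Multiplying by a cutoff function and normalizing changes a compact set arbitrarily little. Since $D$ is open, it is therefore enough to use sets $A$ whose members vanish outside a common ball. This observation and Lemma \ref{dual} show that
\begin{equation} \label{limit}
c(J_R) \searrow \lambda_k \quad \text{as } R \to \infty.
\end{equation}
We only consider $R$ so large that $c(J_R) \le \lambda_k + 1/2$. For admissible $E$, we then have $c(E) \le \lambda_k + 1$ and $\set{E \le \lambda_k + 2} \subset \B_R$. Consequently, if $\widetilde E$ is also admissible,
\begin{equation} \label{compare}
c(\widetilde E) \le c(E) + \sup_{\B_R}\, (\widetilde E - E).
\end{equation}
Let $K(E)$ be the set of critical points of $E|_{\M \cap H}$ that lie outside $D$ at the level $c(E)$.

\begin{lemma} \label{derivative}
Let $E_s$ be admissible functionals given by functions $\Theta(s,\cdot)$ such that the full gradient of $\Theta$ is locally Lipschitz, and let $c(s) = c(E_s)$. If $c$ is differentiable at $0$, then there are $u, v \in K(E_0)$ such that
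\[
\partial_s E_s(u)\big|_{s=0} \le c'(0) \le \partial_s E_s(v)\big|_{s=0}.
\]
In particular, $K(E) \ne \emptyset$ for every admissible $E$.
\end{lemma}

\begin{proof}
We first construct a descending flow for $E_0$ that preserves $D$, in the manner of Bartsch et al. \cite{BLW}. For $u \in \B_R$, the norm $\norm{v}_u^2 = J_R(v) + \int b_u\, v^2$ satisfies $\frac34\, J_R(v) \le \norm{v}_u^2 \le \frac54\, J_R(v)$. Let $\nu = \norm{u}_u^2$ and define $z \in H$ by
\[
(z,v)_u = \nu \int_{\R^N} |u|^{p-2}\, u\, v \quad \forall v \in H.
\]
Then $X(u) = z - u$ satisfies $(X,u)_u = 0$ and $\nu \int |u|^{p-2}\, u\, X = \norm{X}_u^2$. So the odd Lipschitz vector field $Y = X - \nu^{-1} \norm{X}_u^2\, u$ is tangent to $\M$, and
\[
E_0'(u)\, Y = - 2 \norm{X}_u^2, \qquad \norm{Y}_u \le C \norm{X}_u.
\]
Taking $v = z^+$ gives $|z^+|_p \le (2L/\lambda_1)\, |u^+|_p^{p-1}$. Thus, if $|u^+|_p < \rho$,
\[
\int_{\R^N} (u^+)^{p-1}\, Y \le |u^+|_p^{p-1} \left(|z^+|_p - |u^+|_p\right) \le 0,
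\]
so $|u^+|_p$ does not increase along $Y$. The same holds for $u^-$. Multiply $Y$ by a cutoff function of $E_0$ that is $1$ below $\lambda_k + 3/2$ and $0$ above $\lambda_k + 2$. The resulting flow $\phi_t$ on $\M \cap H$ is odd and maps $D$ into itself for $t \ge 0$.

For small $s > 0$, take $A$ with $\max_{A \setminus D} E_s \le c(s) + s^2$. There is a $u_s \in A$ such that $\phi_1(u_s) \notin D$ and $E_0(\phi_1(u_s)) \ge c(0)$. Then $u_s \notin D$ and
\begin{equation} \label{quot}
c(0) \le E_0(u_s) \le c(0) + O(s), \qquad E_s(u_s) - E_0(u_s) \le c(s) - c(0) + s^2.
\end{equation}
So $\int_0^1 \norm{X(\phi_t(u_s))}^2\, dt = O(s)$, and hence $X(u_s) \to 0$ as $s \to 0$. The map $u \mapsto z$ is compact because the imbeddings of $H$ are, so $u_s \to u \in K(E_0)$ along a sequence. The first inequality now follows from \eqref{quot}, and the second follows on replacing $s$ by $-s$. For the last assertion, take a constant family.
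\end{proof}

The points of $K(E)$ are examples of \emph{confined solutions}, by which we mean functions $u \in \B_R$ such that
\begin{equation} \label{confined}
- \Delta u + (V + Z_R + b)\, u = \nu\, |u|^{p-2}\, u, \qquad |b|_\infty \le \beta/4.
\end{equation}
Here necessarily $\nu = J_R(u) + \int b\, u^2 \in [3 \lambda_1/4,5L/4]$. We call $y$ a \emph{peak} of $u$ if $\nu\, |u(y)|^{p-2} \ge V^\infty/4$. Fix $R_0$ such that $|W| \le V^\infty/4$ for $|x| \ge R_0$, and let $S$ be the union of $\overline{B}_{R_0}$ and the set of peaks.

\begin{lemma} \label{decay}
There are positive constants $m_0$, $n_0$, $\alpha$, and $C$, independent of $R$, $b$, and $u$, such that $\int_{B_1(y)} u^2 \ge m_0$ at every peak $y$ of a confined solution $u$, the peaks are covered by $n_0$ balls of radius $2$, and
\begin{equation} \label{exp}
|u(x)| \le C\, e^{- \alpha \dist(x,S)}, \qquad \int_{\dist(x,S) \ge \ell} |\nabla u|^2 + (1 + Z_R)\, u^2 \le C\, e^{- \alpha \ell} \quad \forall \ell \ge 1.
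\end{equation}
\end{lemma}

\begin{proof}
By Kato's inequality, $- \Delta |u| \le (\beta + \nu\, |u|^{p-2})\, |u|$. Since $p < 2^\ast$, Moser iteration gives $|u(x)| \le C\, |u|_{L^2(B_1(x))} \le C$. This yields $m_0$, and then $n_0$ because $|u|_2^2 \le L/\beta$. Outside $S$ we have $- \Delta |u| + (V^\infty/4)\, |u| \le 0$, and comparison on the ball of radius $\dist(x,S)$ about $x$ gives the first estimate in \eqref{exp}. The second follows from the first by testing \eqref{confined} with $u$ times the square of a cutoff function.
\end{proof}

For $\ell \ge 3$, we call the components of the open $\ell$-neighborhood of $S$ the \emph{$\ell$-clusters} of $u$. Each cluster $G$ has diameter at most $C \ell$. It carries a cutoff function $\chi_G \in C^\infty_0(G)$, with values in $[0,1]$ and uniformly bounded first and second derivatives, that equals $1$ at the points of $G$ where $\dist(x,S) \le \ell - 2$.

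\begin{lemma} \label{pass}
Let $u_j \notin D$ be confined solutions with $R_j \to \infty$, $|b_j|_\infty \to 0$, and $J_{R_j}(u_j) \to \lambda$, whose peaks lie in a fixed ball. Then \eqref{eq} has a nodal solution on $\M$ for this $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{exp}, a subsequence converges weakly in $H^1(\R^N)$ and strongly in $L^p(\R^N)$. The limit belongs to $\M \setminus D$, and it solves \eqref{eq} since $\nu_j \to \lambda$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.1}} \label{S3}

In this section $p$ is even. We begin with a form of Yomdin's theorem \cite{Yo}. Since we need the dependence on the degree, we include a proof, which follows the valley line argument of D'Acunto and Kurdyka \cite{DK}.

\begin{lemma} \label{poly}
If $f$ is a polynomial of degree at most $d$ on $\R^n$ without critical points, then the set $\set{f(x) : |x| \le 1,\, |\nabla f(x)| \le \eps}$ has measure at most $24\, n\, (2d)^n\, \eps$.
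\end{lemma}

\begin{proof}
By Sard's theorem, the map
\[
\Phi(x,t) = x + \frac{1}{2 \eps^2}\, \nabla |\nabla f(x)|^2 - t\, \nabla f(x), \quad (x,t) \in \R^n \times \R
\]
has a regular value $a$ with $|a| \le 1$, and $\Gamma = \Phi^{-1}(a)$ is a smooth curve. If $s$ belongs to the set in question, then $|x - a|^2 + \eps^{-2}\, |\nabla f|^2$ attains a minimum, which is at most $5$, on $\set{f = s}$. By the Lagrange multiplier rule, $s$ is therefore a value of $f$ on
\[
\Gamma' = \set{(x,t) \in \Gamma : |x| \le 4,\, |\nabla f(x)| \le 3 \eps}.
\]
For almost every $r$, the real solutions of the system $\Phi = a,\, x_i = r$ are nondegenerate, so there are at most $(2d)^n$ of them by B\'ezout's theorem. Hence $\int_{\Gamma'} |dx_i| \le 8\, (2d)^n$ for each $i$, and $\int_{\Gamma'} |df| \le 24\, n\, (2d)^n\, \eps$.
\end{proof}

For $0 \le T \le V^\infty/2$ and $v = (v_0,\dots,v_{n_0}) \in H^1(\R^N)^{n_0 + 1}$, let
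\[
\norm{v}^2 = J(v_0) + \sum_{j=1}^{n_0} \int_{\R^N} |\nabla v_j|^2 + (V^\infty - T)\, v_j^2, \qquad \Psi(v) = \frac12 \norm{v}^2 - \frac1p\, \sum_{j=0}^{n_0} I(v_j).
\]

\begin{lemma} \label{sard}
Given $C_0$, there are $r, C, \theta > 0$, independent of $T$, such that the following holds for all small $\eps$. If $\norm{v^\ast} \le C_0$ and $\norm{\Psi'(v^\ast)} \le \eps$, then the $\eps$-neighborhood of
\[
\set{\Psi(v) : \norm{v - v^\ast} \le r,\, \norm{\Psi'(v)} \le \eps}
\]
has measure at most $C\, \eps\, |\log \eps|^\theta$.
\end{lemma}

\begin{proof}
All constants below depend only on $C_0$ and the data. On a unit lattice cube $Q$,
\[
\int_Q |v_j^\ast|^{p-2}\, \zeta^2 \le |v_j^\ast|_{L^p(Q)}^{p-2}\, |\zeta|_{L^p(Q)}^2.
\]
The first factor is smaller than any prescribed constant on all but a bounded number of cubes. On each of the remaining cubes, $|\zeta|_{L^p(Q)}/\norm{\zeta}_{H^1(Q)}$ is as small as we please on a subspace of bounded codimension, by Rellich's theorem. So $\Psi''(v^\ast) \ge 1/2$ on a closed subspace $\mathcal Y$ whose orthogonal complement $\mathcal X$ has bounded dimension.

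Since $p$ is even, $\Psi$ is a polynomial, and its extension to the complexified space has bounded derivatives on bounded sets. Apply the implicit function theorem to the equation $\Psi'(v^\ast + x + y)|_{\mathcal Y} = 0$. It gives an $r \in (0,1/2)$ and a solution $y(x)$ that is holomorphic and bounded on the ball of radius $4r$ in the complexification of $\mathcal X$, and real for real $x$. Moreover, $\norm{y - y(x)} \le C \norm{\Psi'(v)}$ whenever $v = v^\ast + x + y$ is real and $\norm{v - v^\ast} \le r$.

Let $g$ be the Taylor polynomial of degree $d$ of $\Psi(v^\ast + x + y(x))$. By the Cauchy estimates, it approximates this function in $C^1$ within $\eps$ on $\norm{x} \le r$, for some $d \le C\, |\log \eps|$. So for each $v$ as in the statement,
\[
|\Psi(v) - g(x)| + |\nabla g(x)| \le C\, \eps.
\]
It remains to apply Lemma \ref{poly} to $f(x,t) = g(x) + 2\, (C + 1)\, \eps\, t$ on $\mathcal X \times \R$.
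\end{proof}

The next two lemmas will also be used in Section \ref{S4}, so we state them for a function $W_0$ that is positive for large $|x|$, tends to zero, satisfies \eqref{W}, and has $W - W_0 = O(W_0\, |\log W_0|^{- \theta})$ for every $\theta$. For Theorem \ref{Theorem 1.1} we take $W_0 = W$. Enlarging $R_0$, we may assume that $W_0(x) > 0$ and
\begin{equation} \label{third}
|W_0(y) - W_0(x)| \le W_0(x)/3 \quad \text{for } |x| \ge R_0,\ |y - x| \le 1.
\end{equation}
For $T > 0$, let
\[
\Omega_T = \set{x : |x| \ge R_0,\, W_0(x) \le T}, \quad q_T = \left(1 - \frac{W_0}{T}\right) 1_{\Omega_T}, \quad Q_T(u) = \int_{\R^N} q_T\, u^2.
\]
The complement of $\Omega_T$ is bounded, and \eqref{third} implies that $\dist(0,\Omega_T) \to \infty$ as $T \to 0$. Fix a function $\omega(T) \ge T^2$ that is $O(T\, |\log T|^{- \theta})$ for every $\theta$ and satisfies, for small $T$,
\[
|W_0(y) - W_0(x)| + |W(x) - W_0(x)| \le \omega(T) \quad \text{for } x \in \Omega_{2T},\ |y - x| \le 1.
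\]
Moving in unit steps, we see that if $T$ is small and $1 \le \ell \le T/(2\, \omega(T))$, then
\begin{equation} \label{steps}
y \in \Omega_{2T}, \quad |W_0(y) - W_0(x)| \le 2 \ell\, \omega(T) \quad \text{for } x \in \Omega_T,\ |y - x| \le \ell.
\end{equation}

For $t > 0$, let $\Sigma_t(T,\eps)$ be the open $\eps$-neighborhood of the set of all numbers
\[
J_R(u) - T\, Q_T(u),
\]
where $R \ge 1/T$ and $u$ is a confined solution with the following two properties:
\begin{enumerate}
\item[(a)] all peaks of $u$ lie in $B_{3R/2}$, and none lies in $\Omega_t \setminus \Omega_{T/2}$;
\item[(b)] $|b - \kappa\, q_T|_\infty \le \omega(T)$ for some $\kappa \ge 0$, and $\tau = T + \kappa$ satisfies $\tau^2 + \tau\, \omega(T)/T \le \eps$.
\end{enumerate}

\begin{lemma} \label{key}
For each $t > 0$, there are $C, \theta, \eps_0 > 0$ such that $\Sigma_t(T,\eps)$ has measure at most $C\, \eps\, |\log \eps|^\theta$ whenever $T^2 \le \eps \le \eps_0$.
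\end{lemma}

\begin{proof}
Let $u$ satisfy (a) and (b), and put $\Lambda = J_R(u) - T\, Q_T(u) \in [\lambda_1/2,L]$. Define $\ell$ by $e^{- \alpha \ell} = \eps^2$. Then $\ell \le C\, |\log T|$, so $\ell\, \omega(T) = o(T)$, and $Z_R$ vanishes on all $\ell$-clusters of $u$. There are at most $n_0$ clusters $G_1, G_2, \dots$ that contain a peak $y_j \in \Omega_{T/2}$. By \eqref{steps} they lie in $\Omega_T$, and on $G_j$ we have
\[
V - T q_T = V^\infty - T + O(\eps), \qquad V + b = V^\infty - T + \tau_j + O(\ell \eps),
\]
where $\tau_j = \tau\, q_T(y_j) \in [0,\tau]$. Each of the other clusters contains a point outside $\Omega_{2T}$ by (a), so it does not meet $\Omega_T$. On these clusters $q_T = 0$ and $b = O(\eps)$.

Let $v_0$ be the sum of the functions $\nu^{1/(p-2)}\, \chi_G\, u$ over the latter clusters, and let $v_j = \nu^{1/(p-2)}\, (\chi_{G_j} u)(\cdot + y_j)$, with $v_j = 0$ for any unused indices. By \eqref{exp}, we have the following equations, with errors in $L^2(\R^N)$:
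\begin{gather*}
- \Delta v_0 + V\, v_0 - v_0^{p-1} = O(\eps),\\
- \Delta v_j + (V^\infty - T + \tau_j)\, v_j - v_j^{p-1} = O(\ell \eps), \quad j \ge 1.
\end{gather*}
Moreover,
\begin{equation} \label{energy}
\Psi(v) = \frac12\, \nu^{2/(p-2)}\, \Lambda - \frac1p\, \nu^{p/(p-2)} + O(\eps) = \left(\frac12 - \frac1p\right) \Lambda^{p/(p-2)} + O(\eps),
\end{equation}
because $\nu = \Lambda + O(\tau)$ and the middle expression is stationary in $\nu$ at $\nu = \Lambda$.

We remove the constants $\tau_j$ by scaling. For $j \ge 1$, let $v_j^a(x) = a^{2/(p-2)}\, v_j(ax)$ and
\[
a_j = \left(\frac{V^\infty - T}{V^\infty - T + \tau_j}\right)^{1/2} = 1 + O(\tau).
\]
Then $\widetilde v_j = v_j^{a_j}$ satisfies $- \Delta \widetilde v_j + (V^\infty - T)\, \widetilde v_j - \widetilde v_j^{\, p-1} = O(\ell \eps)$ in $L^2(\R^N)$. The contribution of $v_j^a$ to $\Psi$ is a linear combination of powers of $a$ with bounded coefficients. Its derivative at $a = a_j$ is $O(\ell^2 \eps)$, since $v_j$ is supported in $B_{C \ell}$ and hence $|\partial_a v_j^a|_2 \le C \ell$. By Taylor's formula, $\widetilde v = (v_0,\widetilde v_1,\dots,\widetilde v_{n_0})$ satisfies
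\begin{equation} \label{almost}
\norm{\Psi'(\widetilde v)} + |\Psi(\widetilde v) - \Psi(v)| \le C\, \ell^2 \eps.
\end{equation}

Finally, we count the balls needed to cover all such $\widetilde v$. Their components are bounded in $H^2(\R^N)$. By (a) and Lemma \ref{decay}, $|v_0| \le C\, e^{- \alpha |x|}$ with $C$ depending on $t$, and
\[
|\widetilde v_j(x)| \le C\, \sum_{l=1}^{n_0} e^{- \alpha |x - z_{jl}|/2}
\]
for some points $z_{jl} \in \mathbb Z^N \cap B_{C \ell}$. For a given choice of these points, the components are small in $H^1$ outside balls of a fixed large radius about the points and the origin. So, by Rellich's theorem, the corresponding $\widetilde v$ are covered by a bounded number of balls of radius $r$ centered at some of them. There are at most $(C \ell)^{N n_0^2}$ choices of the points. Since $\ell = O(|\log \eps|)$, the conclusion follows from \eqref{energy}, \eqref{almost}, and Lemma \ref{sard} with $C\, \ell^2 \eps$ in place of $\eps$.
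\end{proof}

To obtain the gap required in (a), we use several nested weights. Let $M = L/\beta$, so that $|u|_2^2 \le M$ on $\B_R$. Let $\eta = m_0/16$, fix an integer $n \ge M/\eta$, and put
\[
\mu_0 = (n + 1)\, \eta, \qquad \Delta_i = [(n + 1 - i)\, \eta,(n + 2 - i)\, \eta], \quad i = 1,\dots,n.
\]
We will choose thresholds $\mu_i \in \Delta_i$ and small numbers $T_0, \dots, T_n$ with $T_i \le T_{i-1}/4$. We write $q_i$ and $Q_i$ for $q_{T_i}$ and $Q_{T_i}$, and $\Sigma_i(\eps)$ for $\Sigma_{T_{i-1}/2}(T_i,\eps)$. Note that $Q_0 \le \mu_0$ on $\B_R$.

\begin{lemma} \label{gap}
Let $u$ be a confined solution. If $Q_{i-1}(u) \le \mu_{i-1}$ and $Q_i(u) \ge \mu_i$, then $u$ has no peak in $\Omega_{T_{i-1}/2} \setminus \Omega_{T_i/2}$. If $Q_n(u) \le 3 \eta$, then $u$ has no peak in $\Omega_{T_n/2}$.
\end{lemma}

\begin{proof}
If $y$ is a peak in the first set, then $T_i/3 \le W_0 \le 2 T_{i-1}/3$ on $B_1(y)$ by \eqref{third}, so $q_{i-1} - q_i \ge 1/4$ there. Since $q_{i-1} \ge q_i$ everywhere, this gives $Q_{i-1}(u) - Q_i(u) \ge m_0/4 = 4 \eta$, whereas $\mu_{i-1} - \mu_i \le 2 \eta$. Similarly, a peak in $\Omega_{T_n/2}$ would give $Q_n(u) \ge m_0/3 > 3 \eta$.
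\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
For $\mu \in \Delta_1 \times \dots \times \Delta_n$, let
\[
E_\mu(u) = J_R(u) + \gamma\, \sum_{i=1}^n \big[(Q_i(u) - \mu_i)^+\big]^2,
\]
where $\gamma > 0$ is fixed so that $\gamma n M^2 \le 1/2$ and $2 \gamma n M \le \beta/4$. This functional is admissible, with
\[
b_u = \sum_{i=1}^n \kappa_i\, q_i, \qquad \kappa_i = 2 \gamma\, (Q_i(u) - \mu_i)^+ = - \partial_{\mu_i} E_\mu(u).
\]
By \eqref{compare}, $c(\mu) = c(E_\mu)$ is Lipschitz, uniformly in $R$, and nonincreasing in each variable.

\emph{Step 1: later penalties have little effect.} Let $c_{i-1}(\mu)$ be the infimum over $R$ of the levels obtained by keeping only the first $i - 1$ terms of the sum. It is a Lipschitz function of $\mu_1, \dots, \mu_{i-1}$, and $c_0 = \lambda_k$ by \eqref{limit}. Given $T_0, \dots, T_{i-1}$ and $\delta_i > 0$, we have
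\begin{equation} \label{osc}
c_{i-1}(\mu) \le c(\mu) \le c_{i-1}(\mu) + \delta_i \quad \forall \mu
\end{equation}
whenever $T_i$ is small and $R$ is large. The first inequality is clear. For the second, by compactness in $\mu$, finitely many sets $A$ of functions supported in a fixed ball suffice to realize all the values $c_{i-1}(\mu)$ within $\delta_i$. On this ball, $Z_R$ and $q_i, \dots, q_n$ vanish when $R$ is large and $T_i$ is small.

\emph{Step 2: choice of the parameters.} Let
\[
e_i(\mu) = c(\mu) - T_i\, \mu_i, \qquad a_i(\mu) = - \partial_{\mu_i} e_i(\mu) \ge T_i,
\]
and let
\[
\eps_i(a) = C_1 \left(a^2 + a\, \frac{\omega(T_i)}{T_i}\right), \qquad C_1 = (n + 1)^2 \left(1 + \frac{1}{\gamma}\right).
\]
We say that a point of differentiability $\mu$ is \emph{bad for $i$} if $a_i(\mu) > \sqrt{\delta_i}$, or if $e_i(\mu) \in \Sigma_i(\eps_i(a))$, where $a$ is the least number of the form $2^l\, T_i$, $l \ge 0$, with $a \ge a_i(\mu)$.

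Fix all variables except $\mu_i$, and assume that $\eta\, T_i \le \delta_i$. By \eqref{osc}, $\int_{\Delta_i} a_i\, d\mu_i \le 2 \delta_i$, so the first alternative holds on a set of measure at most $2 \sqrt{\delta_i}$. Now consider the second alternative for a given $a \le 2 \sqrt{\delta_i}$. The function $e_i$ is strictly decreasing, and its slope has absolute value greater than $a/2$ on the corresponding set. By Lemma \ref{key}, this set has measure at most
\[
\frac{2}{a}\, |\Sigma_i(\eps_i(a))| \le C \left(a + \frac{\omega(T_i)}{T_i}\right) |\log a|^\theta,
\]
provided $\delta_i$ is small. Summing over $a$, we find that the bad values of $\mu_i$ have measure at most
\begin{equation} \label{bad}
C\, \delta_i^{1/4} + C\, \frac{\omega(T_i)}{T_i}\, |\log T_i|^{\theta + 1},
\end{equation}
where $C$ and $\theta$ may depend on $T_{i-1}$, but not on $\delta_i$, $T_i$, or $R$.

Fix a small $T_0$ and choose $\delta_1, T_1, \delta_2, T_2, \dots, \delta_n, T_n$ in this order. We take them so small that \eqref{osc} holds for large $R$, that \eqref{bad} is less than $\eta/(2n)$, and that
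\begin{equation} \label{choice}
\delta_1 \le \delta, \qquad n \sqrt{\delta_i} \le 2 \gamma \eta, \qquad n^2 \sqrt{\delta_i} \le T_{i-1}^2, \qquad \eta\, T_i \le \delta_i.
\end{equation}
By the theorems of Fubini and Rademacher, for each large $R$ there is an interior point $\mu$ at which $c$ is differentiable and which is not bad for any $i$.

\emph{Step 3: the penalty does not act.} Apply Lemma \ref{derivative} along the line through $\mu$ with direction $(- 1/a_1,\dots,- 1/a_n)$. It gives a $u \in K(E_\mu)$ with $\sum_i \kappa_i/a_i \le n$, so
\[
\kappa_i \le n\, a_i \le n \sqrt{\delta_i}, \quad i = 1,\dots,n.
\]
Then $Q_n(u) \le \mu_n + \eta \le 3 \eta$ by \eqref{choice}. By Lemma \ref{gap}, the peaks of $u$ lie in the complement of $\Omega_{T_n/2}$, which is a bounded set independent of $R$.

Suppose that some $\kappa_i$ is positive, and take the first such $i$. Then $u$ has property (a) with $t = T_{i-1}/2$ and $T = T_i$ by Lemma \ref{gap}. Let $a$ be as in Step 2. By \eqref{choice},
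\[
\sum_{j > i} \kappa_j \le T_i^2 \le \omega(T_i),
\]
and $T_i + \kappa_i \le (n + 1)\, a$, so $u$ has property (b) with $\kappa = \kappa_i$ and $\eps = \eps_i(a)$. Since $Q_i(u) = \mu_i + \kappa_i/(2 \gamma)$,
\[
0 \le e_i(\mu) - \big(J_R(u) - T_i\, Q_i(u)\big) = \frac{T_i\, \kappa_i}{2 \gamma} + \frac{1}{4 \gamma}\, \sum_{j \ge i} \kappa_j^2 < \eps_i(a).
\]
Thus $e_i(\mu) \in \Sigma_i(\eps_i(a))$, contrary to the choice of $\mu$.

Hence $b_u = 0$, and $J_R(u) = c(\mu) \in [\lambda_k,\lambda_k + \delta]$ by \eqref{osc} with $i = 1$. Letting $R \to \infty$ and using Lemma \ref{pass} gives the required solution. The last assertion of the theorem follows from Lemma \ref{infty}.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.2}} \label{S4}

The following lemma is a version of the local Pohozaev argument of Cerami et al. \cite{CDS}. It holds for all $p \in (2,2^\ast)$.

\begin{lemma} \label{force}
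There is an $r_0$ with the following property. If $u$ is a confined solution, $|y| \ge r_0$, and $V + b = c_1 + c_2\, V_0$ on $B_{|y|/3}(y)$ for some constants $c_1 \in \R$ and $c_2 \ge 1/2$, then $y$ is not a peak of $u$.
\end{lemma}

\begin{proof}
Suppose that $y$ is a peak. Let $e = y/|y|$ and let $G$ be the $\ell$-cluster containing $y$, where $\ell = \vartheta\, |y|$. For a small fixed $\vartheta > 0$, we have $G \subset B_{|y|/3}(y)$, and $\partial_e V_0 \ge \partial_r V_0/2$ on $G$ by \eqref{cds}. Also $\partial_e Z_R \ge 0$ there. Put $U = V + Z_R + b$ and $\chi = \chi_G$. Testing \eqref{confined} with $\chi\, \partial_e u$ gives
\[
\frac12 \int_{\R^N} \chi\, u^2\, \partial_e U = \int_{\R^N} \partial_e u\, \nabla u \cdot \nabla \chi - \left(\frac12\, |\nabla u|^2 + \frac12\, U u^2 - \frac{\nu}{p}\, |u|^p\right) \partial_e \chi.
\]
By Lemma \ref{decay}, the left-hand side is at least $(m_0/8) \inf_{B_1(y)} \partial_r V_0$ and the right-hand side is at most $C\, e^{- \alpha \vartheta |y|}$. This contradicts \eqref{cds} when $|y|$ is large.
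\end{proof}

In case (ii) we replace $V$ by $V_0$ in a distant region, but only for those functions that have too much mass there. Lemma \ref{key} allows us to make this switch where there are no critical points.

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
(i) By Lemma \ref{force}, the peaks of the functions in $K(J_R)$ lie in a ball independent of $R$. The conclusion follows from \eqref{limit} and Lemmas \ref{derivative} and \ref{pass}.

(ii) The hypotheses give $|\nabla \log W_0| \le C/|x|$. So $W_0$ is bounded from below by a negative power of $|x|$, and after decreasing $\sigma$ we may assume that $\sigma \le 1$ and $|\nabla W_0| = O(W_0^{1 + \sigma})$. Thus Lemmas \ref{key} and \ref{gap} apply with $\omega(T) = T^{1 + \sigma/5}$. Moreover, there is a constant $C_2$ such that, for small $T$,
\begin{equation} \label{harnack}
B_{|y|/3}(y) \subset \Omega_{C_2 T} \quad \forall y \in \Omega_{2T}.
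\end{equation}
By Lemma \ref{key}, $|\Sigma_i(2\, \omega(T_i))| = o(T_i)$ as $T_i \to 0$ with $T_{i-1}$ fixed. So, starting from a sufficiently small $T_0$, we can successively choose $T_i$ and $\mu_i \in \Delta_i$ such that
\begin{equation} \label{avoid}
\lambda_k - T_i\, \mu_i \notin \Sigma_i(2\, \omega(T_i)), \quad i = 1,\dots,n.
\end{equation}

Let $R$ be so large that $\set{|x| \ge R} \subset \Omega_{T_n}$, and put
\[
g_i = (V_0 - V)\, 1_{\Omega_{C_2 T_i}} \quad (i \le n), \qquad g_{n+1} = (V_0 - V)\, 1_{\set{|x| \ge R}}, \qquad P_i(u) = \int_{\R^N} g_i\, u^2.
\]
Let $d_i = T_i^{1 + \sigma/2}$ and $w_i = T_i^{\sigma/4}$. Since $|g_{n+1}| \le |g_i| \le C\, T_i^{1 + \sigma}$,
\begin{equation} \label{P}
|P_i| + |P_{n+1}| \le d_i \quad \text{on } \B_R, \quad i = 1,\dots,n.
\end{equation}
Take a smooth function $\psi : \R \to [0,1]$ that is $0$ on $(- \infty,0]$ and $1$ on $[1,\infty)$, and set $\psi_i = \psi((Q_i - \mu_i)/w_i)$. For $0 \le j \le n$ and $|s| \le 1$, define $E_s^j = J_R + \Theta_1$, where
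\[
\Theta_{j+1} = P_{n+1}, \qquad \Theta_i = \psi_i\, (P_i + s\, d_i) + (1 - \psi_i)\, \Theta_{i+1}, \quad i = j,\dots,1.
\]
For $u \in \B_R$, the corresponding $b_u$ is a convex combination of the $g_i$ plus a sum $\sum_i \kappa_i\, q_i$ with
\begin{equation} \label{kappa}
|\kappa_i| \le C\, d_i/w_i = C\, T_i^{1 + \sigma/4}.
\end{equation}
In particular, $E_s^j$ is admissible. On $\set{|x| \ge R}$ we have $V + b_u = c_1 + c_2\, V_0$ with $c_2 = 1 + \sum_i \kappa_i/T_i \ge 1/2$. So, by Lemma \ref{force}, all peaks of the functions in $K(E_s^j)$ lie in $B_{3R/2}$.

The functional $E^0 = J_R + P_{n+1}$ does not depend on $s$, and its level $c_R$ tends to $\lambda_k$ by \eqref{limit} and \eqref{compare}. Take $R$ so large that $|c_R - \lambda_k| \le d_n$. We show by induction on $j$ that
\begin{equation} \label{induction}
c(E_s^j) = c_R, \qquad Q_i < \mu_i \ \text{ on } K(E_s^j) \ \text{ for } 1 \le i \le j.
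\end{equation}
This is trivial for $j = 0$. Assume that it holds for $j - 1$. Since $|E_s^j - E_s^{j-1}| \le 2 d_j$ on $\B_R$, we have $c(E_s^j) = \lambda_k + O(d_j)$. Suppose that some $u \in K(E_s^j)$ has $Q_i(u) \ge \mu_i$ for some $i \le j$, and take the first such $i$. Then $E_s^j = J_R + \Theta_i$ near $u$, and $J_R(u) = \lambda_k + O(d_i)$.

If $Q_i(u) > \mu_i + w_i$, then $b_u = g_i$. By \eqref{harnack} and Lemma \ref{force}, $u$ has no peak in $\Omega_{2 T_i}$. By \eqref{steps}, the distance from $S$ to $\Omega_{T_i}$ is then at least $T_i^{- \sigma/5}/2$, and \eqref{exp} gives $Q_i(u) < \eta \le \mu_i$, a contradiction.

If $Q_i(u) \le \mu_i + w_i$, we use Lemma \ref{gap}, by which $u$ has property (a) with $t = T_{i-1}/2$ and $T = T_i$. Only terms with index at least $i$ occur in $b_u$, so $|b_u|_\infty \le \omega(T_i)$ by \eqref{kappa}. Thus $u$ has property (b) with $\kappa = 0$ and $\eps = 2\, \omega(T_i)$. But
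\[
\big|(\lambda_k - T_i\, \mu_i) - (J_R(u) - T_i\, Q_i(u))\big| \le C\, d_i + T_i\, w_i < 2\, \omega(T_i),
\]
which contradicts \eqref{avoid}.

This proves the second part of \eqref{induction}. It implies that $\partial_s E_s^j = 0$ on $K(E_s^j)$, so the Lipschitz function $s \mapsto c(E_s^j)$ is constant by Lemma \ref{derivative}. Since $E_{-1}^j \le E^0 \le E_1^j$ on $\B_R$ by \eqref{P}, the constant is $c_R$. This completes the induction.

Now take $u_R \in K(E_0^n)$. By \eqref{induction}, it is a confined solution with $b = g_{n+1}$ and $Q_n(u_R) < 2 \eta$. Its peaks therefore lie outside $\Omega_{T_n/2}$ by Lemma \ref{gap}. As $R \to \infty$, we have $|g_{n+1}|_\infty \to 0$ and $J_R(u_R) \to \lambda_k$, so Lemma \ref{pass} gives a nodal solution for $\lambda = \lambda_k$.
\end{proof}

\end{document}
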